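\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}\newtheorem{lem}{Lemma}
\newtheorem{prp}{Proposition}\newtheorem{dfn}{Definition}
\newtheorem{rmr}{Remark}
\newcommand\E{\mathbf E}\newcommand\R{\mathbb R}
\newcommand\eps{\varepsilon}\newcommand\ph{\varphi}
\newcommand\cX{\mathcal X}\newcommand\cY{\mathcal Y}
\newcommand\pt[1]{\langle#1\rangle}
\begin{document}
\title{Secret Sharing without Encryption:\\ Long Secrets, Optimal Leak}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{flushright}Three may keep a secret, if two of them are dead.\\
{\em -- Benjamin Franklin}\end{flushright}

\begin{abstract}\noindent
A source of imperfect randomness is a set of distributions on keys. Dodis,
Pietrzak, and Przydatek found a source that allows perfect sharing of one bit
between two parties, while every cipher for one bit leaks it with advantage at
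least $1/3$. They showed that no such source can force a leak above $1/2$, and
left the case of longer secrets open.

We settle both the length and the constant. For all $b$ and $\eps>0$, an
explicit scheme with $O_\eps(b)$-bit keys shares $b$-bit secrets perfectly under
a source on which every one-bit cipher leaks more than $1/2-\eps$. With keys of
only $b+O(1)$ bits, a leak above $1/8$ can still be forced.
\end{abstract}

\section{Introduction}

Cryptographic schemes are usually analyzed with uniformly random keys. The
distribution of a physical key is seldom known exactly. One knows a set to which
it belongs, and the scheme must work for the worst member of that set. Tasks that
are equally easy with fair coins may then need different sources.

Encryption and secret sharing are two basic such tasks. A cipher gives a sharing
scheme: one party gets the key and the other the ciphertext. For one-bit secrets
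the converse is false \cite{DPP}. But one bit can be a misleading case. A source
may allow encryption of a bit and yield no unbiased coin, whereas each source that
encrypts long messages yields many. So the ability to share long secrets might
have sufficed to encrypt at least one bit.

A recent example \cite{A} shows that sharing long secrets does not yield unbiased
coins. It leaves our question open, since that source does encrypt a bit
perfectly. Ciphers are harder to exclude than coins: their alphabets are
unbounded, and their outputs need not be close to any fixed distribution.

This article shows that no length of secrets suffices. Theorem~\ref{short} does
so with keys just a constant number of bits longer than the secret.
Theorem~\ref{main}, the main result, determines how bad the best cipher can be.
An eavesdropper's advantage can always be held to $1/2$, and no smaller constant
can be guaranteed, even for keys of length linear in the secret. The previous
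lower bound was $1/3$, for one-bit secrets only.

The main proof treats the source as a functional, the largest mean over its
distributions. By duality, a good cipher is bounded by a sum of potentials, one
for each secret. Our keys can switch between sharing rules a bounded number of
times. This lets us average the potentials of all but a few secrets. A plane
convexity argument and a sunflower argument then handle those few.

\section{Conventions and Background}

All sets of keys, shares, and ciphertexts are finite. The {\em density} of a
subset is its uniform measure. The {\em distance} between distributions is the
largest difference of the probabilities they give to an event. We write
$f^+=\max\{f,0\}$. Constants in $O(\cdot)$ are absolute unless a subscript shows
otherwise. A {\em source} is a nonempty set of distributions on keys. The key is
the only randomness available, and adversaries are computationally unbounded.

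\subsection{Bits: Ciphers, Tests, Leaks}

An {\em arc} is a pair $g=(c,c')$ of distinct elements, its {\em tail} and
{\em head}, of a set $C$ of ciphertexts. Following \cite{DS}, we view a
{\em cipher} as assigning to each key $k$ an arc $g(k)$, made of the encryptions
of $0$ and $1$. Its {\em leak} is the supremum, over the source, of the distance
between the distributions of the tail and the head.

A {\em test} is a function $\theta:C\to\{0,1\}$; its opposite is
$\bar\theta=1-\theta$. Put $D_g(\theta)=\theta(c)-\theta(c')$. The leak is at most
$\delta$ iff $D_{g(k)}(\theta)$ has mean at most $\delta$ for each test and each
distribution in the source.

For functions of $\theta$, the mean $\E$ and the norms $\|\cdot\|_p$ refer to a
uniformly random test. A {\em cube} of {\em rank} $r$ is a set of tests obtained
by fixing their values at $r$ ciphertexts. The mean of $f$ on a cube $\Sigma$ is
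$f[\Sigma]$. We use the inequality of \cite{B70}: $\|f\|_4\le3\|f\|_2$ if $f$ is a
polynomial of degree at most $2$ in the bits $\theta(c)$.

High entropy of keys does not suffice for encryption \cite{MP}, nor for many other
privacy tasks \cite{DOPS}. Extraction of an unbiased bit suffices, but is not
necessary \cite{DS}. For long messages it becomes necessary \cite{BD}: if $n$-bit
keys perfectly encrypt $b>\log n+2\log(1/\eps)$ bits, then about
$b-2\log(1/\eps)$ bits can be extracted from them with error $\eps$.

\subsection{Secrets: Shares and Privacy}

Secrets are integers $0\le m<M=2^b$. In a (2-out-of-2) {\em scheme}, each key
gives for each $m$ a left share $x_m$ and a right share $y_m$. The pair must
determine $m$ without the key. A distribution on keys is {\em private} if the
distribution of $x_m$ does not depend on $m$, and neither does that of $y_m$.
The {\em source of the scheme} consists of all its private distributions.

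\begin{prp}[\cite{DPP}]\label{half}
The source of any scheme has a cipher with leak at most $1/2$.\end{prp}

\begin{proof} Encrypt $m\in\{0,1\}$ as $(\mathrm{left},x_m)$ if $x_0\ne x_1$, and
as $(\mathrm{right},y_m)$ otherwise. Let keys of the second kind have probability
$p$. They contribute equally to the distributions of $x_0$ and $x_1$, hence so do
keys of the first kind. Thus only the second kind leaks, and by at most $p$. Its
contributions to the distributions of $y_0$ and $y_1$ differ by the opposite of
what those of the first kind do. So the leak is also at most $1-p$.\end{proof}

\cite{BD} asked whether sharing long secrets requires extractable randomness. It
does for leakage-resilient or non-malleable schemes \cite{ACOR}. In general it
does not: \cite{A} shares $b$ bits with $(b+2)$-bit keys, any Boolean function of
which is at distance at least $1/6$ from uniform on some allowed distribution.
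There are keys $L_i,R_i,C_i$ for each $i<M$. An allowed distribution is uniform on
a set containing, for each $i$, either $C_i$ or both $L_i$ and $R_i$. Give these
three keys the arcs $(2i,2i{+}1)$, $(2i{+}1,2i{+}2)$, $(2i,2i{+}2)$ modulo $2M$,
respectively. Every allowed set becomes a directed cycle, so this cipher has
leak $0$.

\section{Expanders, Short Keys}

The keys of \cite{A} can be seen as the vertices and edges of a perfect matching.
We replace the matching by an expander. By \cite{MSS}, for all $N$ and $d\ge3$
there is a $d$-regular bipartite multigraph $\Gamma$ on two copies of
$\mathbb Z_N$ with nontrivial eigenvalues at most $2\sqrt{d-1}$ in absolute value.
Averaging over neighbors thus multiplies the root mean square of a mean-zero
function by at most $\lambda=2/\sqrt d$. Take a large constant $d$ and
$N=2(d^2+1)M$.

\begin{lem}\label{pack} There are permutations $\tau_m$ of $\mathbb Z_N$, $m<M$,
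such that the sets $\{(x+m,\tau_my):(x,y)\in\Gamma\}$ are disjoint and
$\tau_my\ne\tau_{m'}y$ for all $y$ and $m\ne m'$.\end{lem}

\begin{proof} Choose them in turn. The earlier choices forbid at most
$m(d^2+1)\le N/2$ images for each $y$, and forbid each image for at most that many
$y$. By Hall's theorem the allowed pairs contain a perfect matching.\end{proof}

The keys are the edges $(x,y)$, the left vertices $x$, and the right vertices $y$
of $\Gamma$. They share $m$ as $(x+m,\tau_my)$, $(x+m,\hat x)$, and
$(\hat y,\tau_my)$, respectively, the hats being formal marks. By
Lemma~\ref{pack} the shares determine $m$. Given nonnegative weights on keys, call
the total weight of a vertex and its edges the {\em load} of that vertex. If loads
are constant on each side, the normalized weights are private: unmarked shares
are equiprobable, and marked ones do not depend on $m$.

\begin{thm}\label{short} For each $b$ there is a scheme for $b$-bit secrets, with
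keys and shares of $b+O(1)$ bits, on whose source every cipher leaks more than
$1/8$.\end{thm}

\begin{proof} Suppose a cipher for the above keys leaks at most $\delta=1/8$.
Fix a test. Let $a,u$ be the means of $D_{g(x)},|D_{g(x)}|$ over left vertices,
and $a',u'$ the same means over right vertices. The sets $X,Y$ of left and right
vertices with $D=-1$ have densities $p=(u-a)/2$ and $q=(u'-a')/2$.

Give weight $1/(dN)$ to each edge between $X$ and $Y$, weight $q/N$ to each left
vertex outside $X$, and $p/N$ to each right vertex outside $Y$. By expansion, the
absolute deviations of left loads from $q/N$ sum to at most $\lambda$. So do those
of right loads from $p/N$, and the edges weigh $pq+O(\lambda)$. Removing weight
$O(\lambda)$ from edges and then adding $O(\lambda)$ to vertices makes the loads
exact. The total weight is $p+q-pq+O(\lambda)$. The weighted sum of $D$ is at
least $q(a+p)+p(a'+q)-pq-O(\lambda)$. Hence
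\[(1+\delta)pq+qa+pa'\le\delta(p+q)+O(\lambda).\]

Now average over tests. We have $\E p=\E q=1/4$. Also $\E uu'\ge1/4$, since for
any two arcs the events $D\ne0$ are independent or identical. Passing to
$\bar\theta$ shows $\E ua'=\E u'a=0$. So, with $s=\E aa'$,
\[(1+\delta)/16-(3-\delta)s/4\le\delta/2+O(\lambda).\]
The uniform distribution on left vertices is private. Thus
$a=\sum_c\mu_c\theta(c)$, where $\sum\mu_c=0$ and $\sum\mu_c^+\le\delta$. This
gives $\E a^2=\sum\mu_c^2/4\le\delta^2/2$. The same holds for $a'$, so
$s\le1/128$. The last display becomes $9-23/32\le8+O(\lambda)$, which is false for
large $d$.\end{proof}

\section{Piecewise Keys, Potentials, Rounding}

The optimal bound needs a richer scheme. The rest of the article is independent
of the previous section.

\subsection{The Scheme}

Let $F$ be the field with $M^8$ elements, and identify the secrets with distinct
elements of $F$. Left shares $x$ and right shares $y$ range over two copies of
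$S=F^2$. Let $G_m=\{(x,y):x^1y^1+x^2+y^2=m\}$, where superscripts denote
coordinates. These bipartite graphs are regular and disjoint.

Let $T_m$ average a function over $G_m$-neighbors, in either direction. We need
the usual mixing property of inner products (cf.\ \cite{CG}): $T_m$ multiplies the
root mean square of a mean-zero function by at most $M^{-4}$. Indeed, let $\chi$
be a nontrivial additive character of $F$. Then $T_m$ takes $\chi(uy^1+wy^2)$ to
the function equal to $\chi(w(m+x^2))$ where $wx^1=u$, and to $0$ elsewhere. For
$(u,w)\ne0$ these images are orthogonal and have norms at most $|F|^{-1/2}$.
Consequently,
\begin{equation}\label{mix}
\text{sets of densities $\alpha,\beta$ are joined by a fraction at least
$\alpha\beta-M^{-4}$ of $G_m$.}\end{equation}

\begin{dfn} A {\em table} is a map $m\mapsto(x,(u,\,m+x^2+x^1u))\in G_m$, given by
$x\in S$ and $u\in F$, or such a map with left and right exchanged. The scheme
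$\Pi(b,t)$ has two kinds of keys.
\begin{enumerate}
\item A {\em main key} splits $\{0,\dots,M-1\}$ into at most $t$ intervals and
specifies a table to be used on each.
\item An {\em auxiliary key} is given by $x\in S$ and a secret $i$. It shares $i$
as $(x,\hat\imath)$ and each $m\ne i$ as $(\bot_{m-i},\hat\imath)$. Here
$\hat\imath$ and $\bot_1,\dots,\bot_{M-1}$ are new symbols, and subscripts are
taken modulo $M$. The same keys with left and right exchanged are also included.
\end{enumerate}\end{dfn}

The shares determine the secret. Keys have $O(tb)$ bits and shares have $O(b)$
bits. Sharing and reconstruction take time polynomial in $tb$. Each pair in $G_m$
occurs in some table. A uniformly random table gives each party a uniform share,
so the source of $\Pi(b,t)$ is nonempty.

\subsection{Potentials}

Fix $0<\eps<1/2$ and $\delta=1/2-\eps$. {\bf Until Theorem~\ref{main}, assume that
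some cipher leaks at most $\delta$ on the source of $\Pi(b,t)$.} The number $t$
will be chosen in Lemma~\ref{split} and depends only on $\eps$. We take $M$
sufficiently large in terms of $\eps$. Like the non-extractability proof in
\cite{BD}, ours begins with linear programming duality.

\begin{prp}\label{dual} There are functions $\ph_m(x),\psi_m(y)$ of the test, one
for each secret and share, such that at every test:
\begin{enumerate}
\item $\sum_m\ph_m(x)=\sum_m\psi_m(y)=0$ for all shares $x,y$.
\item $\sum_m(\ph_m(x_m)+\psi_m(y_m))\ge D_{g(k)}-\delta\ge-2$ for each key $k$,
with shares $x_m,y_m$.
\item On $S$, each $\ph_m$ and $\psi_m$ has mean $0$ and absolute value at most
$2M$.
\end{enumerate}\end{prp}

\begin{proof} Fix the test. The sums in (2), for all $\ph,\psi$ obeying (1), form
a linear space of functions of $k$. A distribution is private iff all these
functions have mean $0$. The largest mean of $D_{g(k)}$ under such distributions
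is at most $\delta$, so duality gives (1) and (2).

Put $a_i=\sum_{m\ne i}\ph_m(\bot_{m-i})$. By (1), $\sum_ia_i=0$. The auxiliary keys
give $\ph_i(x)+a_i\ge-2$ for $x\in S$. These $M$ numbers sum to $0$, so each is at
most $2M-2$. Now subtract from each $\ph_i$ its mean over $S$. These means sum to
$0$, so (1) and (2) persist. Do the same for $\psi$.\end{proof}

From now on all shares are in $S$. Statements about left shares have mirror
versions for right ones, used without further mention. Put
$r(x)=\sum_m|T_m\psi_m(x)|$. At each test, its root mean square over $x$ is at
most $2M^{-2}$. Call $x$ {\em good} if $\|r(x)\|_2\le1/M$. Shares that are not
good have density at most $4M^{-2}$.

For an interval $I$ and a table $s$ with shares $x_m,y_m$, define two functions of
the test:
\[V_I(s)=\sum_{m\in I}(\ph_m(x_m)+\psi_m(y_m)),\qquad \rho_I=-\min_sV_I(s).\]
We write $\rho_m$ for $\rho_{\{m\}}$. The average of $V_I(s)$ over all tables is
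$0$, so $\rho_I\ge0$. For any $h$ disjoint intervals with $2h+1\le t$,
\begin{equation}\label{sum}\textstyle\sum_I\rho_I\le2\quad\text{at every test.}
\end{equation}
To see this, apply Proposition~\ref{dual}(2) to a key with minimizing tables on
these intervals and tables with $V\le0$ on the gaps.

\subsection{Heavy Secrets, Blocks, Averages}

Let $c_0>0$ be a sufficiently small absolute constant; the constants in $O(\cdot)$
do not depend on it. Put $\zeta=c_0\eps^2$. For an integer $j\ge1$ define
\[\kappa=\zeta^4/j^3,\quad \gamma=(\kappa^2/2)^{j+1},\quad \ell=4(j+1),\quad
\xi=\gamma\zeta^52^{-\ell},\quad \eta=\eta(j)=(c_0\xi)^8.\]
The next lemma finds a gap between scales, as in the strong regularity lemma of
\cite{AFKS}.

\begin{lem}\label{split} For some $t$ depending only on $\eps$, the secrets can be
split into at most $(t-1)/2$ intervals of three kinds. These are $j\ge1$ single
{\em heavy} secrets, forming a set $J$; single secrets called {\em cuts}, with
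$\sum\E\rho_m\le\zeta^3$; and {\em blocks} $I$, each with $\E\rho_I\le\eta(j)$.
\end{lem}

\begin{proof} Put $j_0=1$, $j_{i+1}=j_i+\lceil2/\eta(j_i)\rceil$,
$q=\lceil2/\zeta^3\rceil$, and $t=8j_q$. Rank the secrets by decreasing
$\E\rho_m$. By (\ref{sum}), for some $i<q$ those of ranks $j_i+1,\dots,j_{i+1}$
have total $\E\rho_m$ at most $\zeta^3$. Let $J$ consist of the first $j=j_i$.

Scan the secrets in their natural order. Extend the current block until the next
secret either is in $J$ or would raise $\E\rho_I$ above $\eta(j)$. In the second
case make that secret a cut. In both cases start a new block after it. A cut
together with the possibly empty block before it has $\E\rho>\eta(j)$. By
(\ref{sum}) there are fewer than $2/\eta(j)$ cuts, so their total is at most
$\zeta^3$. There are at most $2j_q+1$ intervals in all.\end{proof}

Fix this splitting. Put $\Phi(x)=\sum_{m\in J}\ph_m(x)$ and
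$\Psi(y)=\sum_{m\in J}\psi_m(y)$. Then
\begin{equation}\label{bd}|\Phi(x)|,\ |\ph_m(x)|\le2+r(x).\end{equation}
Indeed, use on $J$ a table with constant left share $x$ and random $u$, and
elsewhere a uniformly random table. Averaging Proposition~\ref{dual}(2) gives
$\Phi(x)+r(x)\ge-2$. Exchanging $J$ with its complement gives
$-\Phi(x)+r(x)\ge-2$. The same works for $\{m\}$ in place of $J$. So these
functions have root mean square over $x$ at most $3$ at each test, and
$\|\cdot\|_2\le3$ for each good $x$.

A {\em tuple} is $\sigma=(x_m,y_m)_{m\in J}\in\prod_{m\in J}G_m$. Put
$X_\sigma=\sum_{m\in J}(\ph_m(x_m)+\psi_m(y_m))$. Outside $J$, a key uses one table
per interval. We show that averages of tables can be used there as well, at a
small cost. Hypercontractivity enters as in \cite{KKL}.

\begin{lem}[Rounding]\label{round} There is a function $e$ of the test, with
$0\le e\le3$ and $\E e\le\zeta^3$, that has the following property. Let $\sigma$
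be a tuple and $Y=\alpha\Phi(x)+\beta\Psi(y)$, where $x,y$ are good,
$\alpha,\beta\ge0$, and $\alpha+\beta\le1$. Then some arc $g$ has
\[\E\,(D_g-\delta-e-X_\sigma+Y)^+\le\xi.\]\end{lem}

\begin{proof} For each cut or block $I$ put
$w_I(s)=\min\{3,V_I(s)+\rho_I\}\ge0$. Fix a table $s_I^0$ with
$\E V_I(s^0_I)\le0$, so that $\E w_I(s^0_I)\le\E\rho_I$. Let $e$ be the minimum of
$3$ and the sum of $w_I(s_I^0)$ over cuts. Let $\rho$ be the sum of $\rho_I$ over
cuts and blocks.

Consider a key $k$ using $\sigma$ on $J$, the tables $s_I^0$ on cuts, and any
tables $s_I$ on blocks. With $W=\sum_{\rm blocks}w_I(s_I)$,
\begin{equation}\label{key}D_{g(k)}-\delta\le X_\sigma-\rho+e+W.\end{equation}
If no truncation at $3$ occurs, this is Proposition~\ref{dual}(2). Otherwise the
right side is at least $1$, since $X_\sigma-\rho\ge-2$ by (\ref{sum}).

Define a distribution $\mu$ on tables. With probability $\alpha$ take constant
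left share $x$ and random $u$. With probability $\beta$ take constant right share
$y$ and random $u$. Otherwise take a uniform table. Let $B$ be the $\mu$-average
of $\sum V_I(s)$, the sum being over cuts and blocks. By
Proposition~\ref{dual}(1), $|B+Y|\le\alpha r(x)+\beta r(y)$. So $\|B+Y\|_1\le1/M$
and $\E B\le4$. The $\mu$-average of $\sum_{\rm blocks}w_I(s)$ is at most
$B+\rho$, and $\E(B+\rho)\le6$.

Draw the $s_I$ for blocks independently from $\mu$. Replace $s_I$ by $s_I^0$
whenever $\E w_I(s_I)>\sqrt\eta$. Write $\E_k$ for the average over the resulting
random key, and $w_I$ for $w_I(s_I)$. The expected number of replacements is at
most $6/\sqrt\eta$, and each inserts a function of mean at most $\eta$. So
\[\E_kW\le B+\rho+e',\qquad\text{where } e'\ge0,\ \ \E e'\le6\sqrt\eta.\]
Replacements only decrease $\|w_I\|_1$, so $\sum_I\E_k\|w_I\|_1\le6$. Since
$0\le w_I\le3$ and $\|w_I\|_1\le\sqrt\eta$,
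\[\textstyle\sum_I\E_k\|w_I\|_{4/3}^2\le\sqrt3\sum_I\E_k\|w_I\|_1^{3/2}
=O(\eta^{1/4}).\]

For $d\in\{-1,0,1\}$ let $h$ be the indicator of $D_{g(k)}(\theta)=d$, and put
$h_I=\E_k(h\mid s_I)-\E_kh$. For each $k$, $h$ depends on two bits of $\theta$.
So each $h_I$ has degree at most $2$ in $\theta$. By independence of the blocks,
at each test $\sum_I\E_kh_I^2\le1$ and
\[\textstyle Q_d:=\E_k\big(h\,(W-\E_kW)\big)=\sum_I\E_k(h_Iw_I).\]
The inequalities of H\"older, Bonami, and Cauchy--Schwarz now give
\[\textstyle\|Q_d\|_1\le3\sum_I\E_k\big(\|h_I\|_2\|w_I\|_{4/3}\big)=O(\eta^{1/8}).\]

The function $R=\delta+X_\sigma-\rho+e+\E_kW$ does not depend on $k$. By
(\ref{key}), $(d-R)\E_kh\le Q_d$. Taking positive parts and summing over $d$ gives
$\E_k(D_{g(k)}-R)^+\le\sum_d|Q_d|$. So some $g=g(k)$ has
$\E(D_g-R)^+=O(\eta^{1/8})$. Finally $R\le\delta+X_\sigma+e+B+e'$. The total error
is $O(\eta^{1/8})+1/M\le\xi$.\end{proof}

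\section{Opposite Tests}

At two opposite tests, an arc has values $(d,-d)$ for an integer $d$. The
coefficients $\alpha,\beta$ of Lemma~\ref{round} vary continuously. Comparing
these two facts restricts $\Phi$.

\subsection{Plane Sets}

\begin{lem}\label{plane} Let $A,B\subset\R^2$ be finite, each with $0$ in its
convex hull. Let
\[Z=\{u+v-\alpha u'-\beta v':\ u,u'\in A,\ v,v'\in B,\ \alpha,\beta\ge0,\
\alpha+\beta\le1\}.\]
Suppose that for each $z\in Z$ there is an integer $d$ with $z_1>d-\frac12$ and
$z_2>-d-\frac12$. Then $p_1+q_2<1$ for all $p,q\in A$.\end{lem}

\begin{proof} First, some segment $[u,v]$ with $u\in A$, $v\in B$ meets the
quadrant $N=\{z_1,z_2\le0\}$. (This is a plane case of the colorful
Carath\'eodory theorem \cite{B82}.) The claim is clear if $A$ or $B$ meets $N$.
Otherwise take all polar angles in $(-\pi/2,\pi)$. In each set the largest angle
exceeds the smallest by at least $\pi$, as $0$ is in its convex hull. Hence the
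largest angle in one of the sets exceeds the smallest in the other by at least
$\pi$. The segment joining these two points meets $N$.

Let $P=\{z_1+z_2\le0\}$. It meets both $A$ and $B$. For $z\in Z\cap P$ we have
$|z_1-d|<\frac12$ and $|z_2+d|<\frac12$. So $d$ is unique there, and is constant
along segments in $Z\cap P$. The set $Z$ contains every triangle with vertices
$u\in A$, $v\in B$, and $u+v$. Thus $d$ has the same value at all $u\in A\cap P$,
all $v\in B\cap P$, and all their sums $u+v$. This value is $0$. Indeed, the point
of $N$ found above has $d=0$, and one end of its segment lies in $P$.

It follows that points of $(A\cup B)\cap P$ have both coordinates below
$\frac12$. This settles the case $p,q\in P$. Fix $v\in B\cap P$. For
$u\in A\cap P$ and $q\in A\setminus P$, the segment from $u+v$ to $u+v-q$ lies in
$Z\cap P$. So $d=0$ at its end, and
\[q_i<u_i+v_i+\tfrac12,\qquad i=1,2.\]
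If $p,q\notin P$, adding two such inequalities gives $p_1+q_2<1$. If $p\in P$ and
$q\notin P$, take $u=p$ to get $p_1+q_2<p_1+p_2+v_2+\frac12<1$. The remaining case
is symmetric.\end{proof}

\subsection{Common Shares, Carried Arcs}

Given a test $\theta$, write $\pt f=(f(\theta),f(\bar\theta))$. Tile the plane by
squares of side $\zeta/j$. Each of the $j+1$ maps $x\mapsto\pt{\ph_m(x)}$,
$m\in J$, and $x\mapsto\pt{\Phi(x)}$ splits the left shares into {\em groups}, the
preimages of squares. Call $x$ {\em common} at $\theta$ if $r(x)\le1$ at both
$\theta$ and $\bar\theta$, and all its $j+1$ groups have density at least
$\kappa$.

By (\ref{bd}), shares with $r\le1$ at both tests use $O(j^2/\zeta^2)$ squares. So
the uncommon shares have density $O(M^{-4}+\kappa j^3/\zeta^2)=O(\zeta^2)$. Over
all shares, $\pt{\Phi(x)}$ has mean $0$ and bounded mean square. By
Cauchy--Schwarz, its mean over the common shares is $O(\zeta)$.

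\begin{lem}\label{opp} For all but an $O(\zeta^2)$ fraction of tests $\theta$, any
left shares $x,x'$ common at $\theta$ have
$\Phi(x)(\theta)+\Phi(x')(\bar\theta)\le1+O(\zeta)$.\end{lem}

\begin{proof} Fix an arc given by Lemma~\ref{round} for each $\sigma$, good $x,y$,
and $\alpha,\beta$ that are multiples of $\zeta$. Say that $(\sigma,x,y)$
{\em fails} at $\theta$ if $x$ or $y$ is not good, or if one of its
$O(\zeta^{-2})$ arcs has $D_g-\delta-e-X_\sigma+Y>\zeta$ at $\theta$ or
$\bar\theta$. A random triple fails at a random test with probability
$O(M^{-2}+\xi/\zeta^3)=O(\gamma\zeta^2)$. So for all but an $O(\zeta^2)$ fraction
of $\theta$, the failing triples have density below $\gamma$, and $e\le\zeta$ at
both $\theta$ and $\bar\theta$. Fix such a $\theta$.

Let $A,B$ be the sets of points $\pt{\Phi(x)}$, $\pt{\Psi(y)}$ for common $x,y$.
Take a point
\[z=\pt{\Phi(x)+\Psi(y)-\alpha\Phi(x')-\beta\Psi(y')}\]
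of the set $Z$ built from them. Consider the triples $(\sigma,x'',y'')$ of the
following form. For each $m\in J$, the share $x_m$ is in the $\ph_m$-group of $x$,
and $y_m$ is in the $\psi_m$-group of $y$. Also $x''$ is in the $\Phi$-group of
$x'$, and $y''$ is in the $\Psi$-group of $y'$. By (\ref{mix}) these triples have
density at least $(\kappa^2-M^{-4})^j\kappa^2\ge\gamma$. So one of them does not
fail.

For this triple, with $\alpha,\beta$ rounded down to multiples of $\zeta$, we have
$\pt{X_\sigma-Y}=z+O(\zeta)$. Hence $z_1\ge d-\delta-O(\zeta)$ and
$z_2\ge-d-\delta-O(\zeta)$, where $d=D_g(\theta)$. Translate $A$ and $B$ by
$O(\zeta)$ to put $0$ in their convex hulls. This moves the points of $Z$ by
$O(\zeta)$. Since $\delta+O(\zeta)<1/2$, Lemma~\ref{plane} applies.\end{proof}

\begin{dfn} A left share $x$ {\em carries} an arc $g$ if
$(\Phi(x)-D_g)[\Sigma]\ge-\frac12+\frac\eps2$ for all cubes $\Sigma$ of rank at
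most $4$.\end{dfn}

\begin{lem}\label{star} There are a cube $H$ of rank $1$ and a set $\cX$ of good
left shares, of density at least $\eps^2/200$, such that each $x\in\cX$ has
$\Phi(x)[H]\le\eps/4$ and carries no arc.\end{lem}

\begin{proof} Call $x$ {\em regular} if it is good and is uncommon for at most a
$\zeta$ fraction of tests. The other shares have density $O(\zeta)$. Let $x,x'$ be
regular, $\Sigma$ a cube of rank at most $4$, and $\bar\Sigma$ the cube of opposite
tests. Use Lemma~\ref{opp}, and bound the exceptional tests by Cauchy--Schwarz and
$\|\Phi\|_2\le3$. This gives
\[\Phi(x)[\Sigma]+\Phi(x')[\bar\Sigma]\le1+O(\sqrt\zeta)<1+\eps.\]
Suppose $x,x'$ carry arcs $g,g'$ with different tails and different heads. Then
some such $\Sigma$ has $D_g=1$ and $D_{g'}=-1$ throughout. Both terms on the left
are then at least $\frac12+\frac\eps2$, a contradiction.

So any two arcs carried by regular shares have the same tail or the same head.
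Pairwise intersecting edges of a bipartite graph form a star. Hence all these arcs
have one tail $c$, or all have one head $c$. Let $H$ fix $\theta(c)=1$ in the first
case and $\theta(c)=0$ in the second. (If there are no such arcs, take any $H$.)
Then all these arcs have $D_g[H]=\frac12$. So a regular $x$ carrying an arc has
$\Phi(x)[H]\ge\eps/2$.

Over all $x$, the number $\Phi(x)[H]$ has mean $0$ and variance at most $9$. By the
one-sided Chebyshev inequality it is at most $\eps/4$ on a set of density at least
$\eps^2/145$. Let $\cX$ consist of the regular shares in that set.\end{proof}

\section{Leak and its Bounds}

It remains to contradict Lemma~\ref{star}. We will use shares whose potentials
look alike but depend on different ciphertexts.

\subsection{Sketches, Lists, Sunflowers}

Let $f$ be a function of the test with $\|f\|_2\le3$. Its {\em sketch} $\tilde f$
keeps the Fourier coefficients of degree at most $\ell$, rounded toward $0$ to
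multiples of $\nu=\zeta2^{-\ell}/j$. At most $9/\nu^2$ of them are nonzero. A mean
on a cube of rank $r$ involves just $2^r$ coefficients, so
\begin{equation}\label{sk}|f[\Lambda]-\tilde f[\Lambda]|\le\zeta/j
\quad\text{for cubes $\Lambda$ of rank at most $\ell$.}\end{equation}

The {\em list} of a good share $x$ consists of the ciphertexts on which the
sketches $\tilde\ph_m(x)$, $m\in J$, depend, in some fixed order. Its {\em shape}
is this family of sketches with each ciphertext replaced by its position in the
list. Lists have length at most $L=\lceil9j\ell/\nu^2\rceil$. The number of shapes
is bounded in terms of $\eps$ and $j$, whatever the size of $C$. The list of $e$ is
defined likewise from $\tilde e$.

The next lemma uses the restriction to a spread family, familiar from proofs of
sunflower bounds (see \cite{ALWZ}). Let $*$ be an index outside $J$.

\begin{lem}\label{sun} There are sets $\cX_i\subset\cX$ and sets $\cY_i$ of good
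right shares, for $i\in J\cup\{*\}$, with these properties.
\begin{enumerate}
\item Their densities exceed a positive bound depending only on $\eps$ and $j$.
\item All shares in $\bigcup\cX_i$ have one shape. Their lists agree on a fixed set
of positions, whose contents form the left {\em kernel}. The rest of a list is its
{\em petal}. The same holds for $\bigcup\cY_i$.
\item Shares taken from two different sets among these $2j+2$ have disjoint petals.
No petal meets either kernel or the list of $e$, or contains the ciphertext fixed
by $H$.
\end{enumerate}\end{lem}

\begin{proof} Put $N=3L+2j+3$ and $\tau=1/(9L^2N^{2L+1})$. Restrict $\cX$ to its
most frequent shape, and start with an empty kernel. Suppose a position outside
the kernel holds the same ciphertext in at least a $\tau$ fraction of the
remaining lists. Then keep only those shares, and add this position to the kernel.
This stops within $L$ steps. Afterwards, the petals of two independent random
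remaining shares meet with probability at most $L^2\tau$. Treat the good right
shares in the same way.

Color the ciphertexts independently with $N$ colors. For a given side and color,
consider the fraction of remaining shares whose whole petal has this color. It has
mean at least $N^{-L}$ and variance at most $L^2\tau$. By Chebyshev's inequality,
some coloring makes all $2N$ fractions at least $N^{-L}/2$. Discard the colors of
the at most $3L+1$ ciphertexts that petals must avoid. Assign distinct remaining
colors to the $2j+2$ sets. Each set consists of the remaining shares of its side
whose petals have its color.\end{proof}

\subsection{Three Tuples}

By (\ref{mix}), the shares with no $G_m$-neighbor in a set of density $\beta$ have
density at most $M^{-4}/\beta$. As $M$ is large, we can fix $x_*\in\cX_*$ with a
$G_m$-neighbor in $\cY_m$ for each $m\in J$. Likewise fix $y_*\in\cY_*$ with a
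$G_m$-neighbor in each $\cX_m$. Also $G_m$ joins $\cX_m$ to $\cY_m$. So there are
three tuples whose $m$-th pairs lie, for all $m\in J$, in the following sets:
\[\sigma^L:\ \cX_m\times\{y_*\},\qquad \sigma^R:\ \{x_*\}\times\cY_m,\qquad
\sigma^B:\ \cX_m\times\cY_m.\]
For each of them, let $g_\sigma$ be the arc given by Lemma~\ref{round} with
$Y=\Psi(y_*)$. Put
\[U_\sigma=\sum_{m\in J}
\big(\tilde\ph_m(x_m)+\tilde\psi_m(y_m)-\tilde\psi_m(y_*)\big).\]
Let $\Lambda$ be a cube of rank at most $\ell$ that fixes at most four members of
the list of $e$. Then $\tilde e[\Lambda]=\tilde e[\Sigma]$ for a cube $\Sigma$ of
rank at most $4$. So $e[\Lambda]\le16\zeta^3+2\zeta$ by (\ref{sk}). Since
$2^\ell\xi\le\zeta$, Lemma~\ref{round} and (\ref{sk}) give
\begin{equation}\label{loc}(U_\sigma-D_{g_\sigma})[\Lambda]\ge-\delta-O(\zeta).
\end{equation}

Count $x_*,y_*$ among the shares of each tuple, with index $*$. Call $g_\sigma$ a
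{\em left arc} if its ends occupy the same position in the petals of two left
shares of $\sigma$. Define {\em right arcs} likewise.

\begin{lem}\label{side} The arc of $\sigma^L$ is left, that of $\sigma^R$ is right,
and that of $\sigma^B$ is left or right.\end{lem}

\begin{proof} For one of these tuples $\sigma$, define $\pi:C\to C$. It maps the
petal of each $x_m$ to that of $x_*$, and the petal of each $y_m$ to that of $y_*$,
position by position. It fixes all other ciphertexts. By Lemma~\ref{sun}(3) it is
well defined. Its fibers have at most $j+1$ elements.

Let $g_\sigma=(c,c')$, and suppose that $g=(\pi c,\pi c')$ has distinct ends. Take
any cube $\Sigma$ of rank at most $4$. Let $\Lambda$ fix each ciphertext whose
image is fixed by $\Sigma$, giving it the same value. Then (\ref{loc}) applies to
$\Lambda$. The map $\pi$ takes the list of each share of $\sigma$ onto that of
$x_*$ or $y_*$, preserving positions. As the shapes agree,
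\[\tilde\ph_m(x_m)[\Lambda]=\tilde\ph_m(x_*)[\Sigma],\qquad
\tilde\psi_m(y_m)[\Lambda]=\tilde\psi_m(y_*)[\Lambda],\qquad
D_{g_\sigma}[\Lambda]=D_g[\Sigma].\]
So (\ref{loc}) and (\ref{sk}) give
$(\Phi(x_*)-D_g)[\Sigma]\ge-\delta-O(\zeta)\ge-\frac12+\frac\eps2$. Thus $x_*$
carries $g$, contrary to $x_*\in\cX$.

Hence $\pi c=\pi c'$. Since $c\ne c'$, the arc $g_\sigma$ is left or right. It
cannot be right for $\sigma^L$, whose right shares all equal $y_*$. Similarly it
cannot be left for $\sigma^R$.\end{proof}

\begin{thm}[Optimal Separation]\label{main} For every $\eps>0$ and $b\ge1$ there is
a scheme for $b$-bit secrets, with $O_\eps(b)$-bit keys, on whose source every
cipher leaks more than $1/2-\eps$. For fixed $\eps$, sharing and reconstruction
take time polynomial in $b$. The constant $1/2$ cannot be increased, for any $b$
and any key length.\end{thm}

\begin{proof} The last claim is Proposition~\ref{half}. For the first, we may take
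$\eps<1/2$ and $b$ large in terms of $\eps$. Indeed, restricting a scheme to fewer
secrets only enlarges its source. Suppose a cipher leaks at most $\delta=1/2-\eps$
on the source of $\Pi(b,t)$, with $t$ from Lemma~\ref{split}. Then all the above
applies.

By Lemma~\ref{side}, some $\sigma\in\{\sigma^L,\sigma^R\}$ has its arc on the side
opposite to the arc of $\sigma^B$. Call the side of $g_\sigma$ {\em active}. On
that side, each of $\sigma$ and $\sigma^B$ has $j+1$ shares, indexed by
$J\cup\{*\}$, with disjoint petals. Let the tail of $g_\sigma$ be at position $p$
in the share with index $i$. Its head is at position $p$ in another active share.

Define two cubes inside $H$, both of rank $j+2\le\ell$. The cube $\Lambda$ fixes
the ciphertexts at position $p$ in the active shares of $\sigma$: to $1$ for index
$i$, and to $0$ for all other indices. The cube $\Lambda'$ does the same for
$\sigma^B$, with $0$ and $1$ exchanged. Then $D_{g_\sigma}[\Lambda]=1$. Both ends
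of $g_{\sigma^B}$ are free in $\Lambda'$, so $D_{g_{\sigma^B}}[\Lambda']=0$. By
(\ref{loc}),
\[U_\sigma[\Lambda]+U_{\sigma^B}[\Lambda']\ge1-2\delta-O(\zeta)=2\eps-O(\zeta).\]

Now compare corresponding terms of $U_\sigma$ and $U_{\sigma^B}$. They have the
same shape and kernel. In an active term, $\Lambda$ and $\Lambda'$ add to $H$ just
one condition each, giving position $p$ opposite values. In the other terms they
add none. In either case the two means sum to twice the mean on $H$ of the
corresponding sketch of $x_*$ or $y_*$. The $\psi$-terms therefore cancel, and
\[U_\sigma[\Lambda]+U_{\sigma^B}[\Lambda']=2\sum_{m\in J}\tilde\ph_m(x_*)[H]
\le2\Phi(x_*)[H]+2\zeta\le\eps/2+2\zeta.\]
The two bounds contradict each other.\end{proof}

\begin{rmr} Decryption errors do not avoid the bound. Suppose that, under each
distribution in the source, the error probabilities for the two bits sum to at
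most $\beta$. Then keys with equal encryptions of $0$ and $1$ have probability at
most $\beta$. Giving them a new head yields a cipher and adds at most $\beta$ to
the leak. So the original leak exceeds $1/2-\eps-\beta$.\end{rmr}

\begin{rmr} The factor hidden in $O_\eps(b)$ comes from Lemma~\ref{split}. It is a
tower of exponentials of height polynomial in $1/\eps$. We do not know its true
order, nor whether keys of $b+O_\eps(1)$ bits can force a leak of $1/2-\eps$.
\end{rmr}

\end{document}
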